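# Striped and twisted superfluids near the Mott transition of the spin-orbit coupled Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-component Bose-Hubbard model on a square lattice with spin-orbit coupling (SOC), a Zeeman field and miscible interactions. Gutzwiller calculations for this model predict a twisted superfluid (SF) whose order parameters have uniform magnitudes. We determine the ground state of the full many-body Hamiltonian next to a corner of each Mott insulator (MI) lobe, in the limit of strong interaction, weak SOC and low doping. It is locally either a twisted SF or a striped SF, and we obtain the boundary between the two in closed form for any symmetry of the SOC. Stripes occur next to every polarized lobe, however small the ratio of inter- to intra-component repulsion. For an out-of-plane field, we also prove the same criterion within the unrestricted Gutzwiller ansatz at any strength of Rashba or equal Rashba-Dresselhaus SOC.

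## I. INTRODUCTION

Bosonic atoms in an optical lattice realize the Bose-Hubbard model, whose ground state changes from a Mott insulator (MI) to a superfluid (SF) as the tunneling or the chemical potential is varied [1,2].

Synthetic spin-orbit coupling (SOC) [3] enriches this problem by giving the lowest band several degenerate minima. If the atoms occupy one minimum, only the phase of the order parameter varies in space. If they occupy several, its magnitude varies as well [4]. In the mean-field theory of a weakly interacting Rashba gas, miscible interactions select a single plane wave and immiscible ones select stripes [5].

Bolukbasi and Iskin [6] studied the strongly interacting, miscible case with Zeeman fields. Their main result, obtained by numerical minimization of a Gutzwiller ansatz, is that the SF is twisted: its order parameters have uniform magnitudes and linearly varying phases. They left open whether spin-textured SF phases occur near the MI boundary.

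Here we settle this question near the corners of the MI lobes. In a controlled limit, and without any ansatz, we derive the ground-state energy, the density and the local state. The twisted SF is confirmed outside an explicit range of Zeeman fields. Inside that range the ground state has stripes of both spin and density, so the conclusion of Ref. [6] does not hold in general. The cause is that the two components tunnel with different Bose-enhancement factors on a polarized MI background.

Section II introduces the model and reduces it to a gas of hard-core bosons. Section III states and proves the results, first for the exact ground state and then for the Gutzwiller ansatz. Section IV summarizes them and lists their limitations.

## II. TWO-COMPONENT BOSE-HUBBARD MODEL

The twisted SF was first found by Mandal, Saha and Sengupta [7], and mean-field studies of the Rashba model also obtain magnetically textured SF phases for immiscible interactions [8,9]. For miscible interactions, Suthar *et al.* [10] report a twisted SF next to the lobes, and at larger tunneling a state that they call a stripe SF. Gutzwiller stripes are also known for Raman-coupled bosons [11,12], and Ref. [12] gives a Landau criterion for them. In these last two works the interaction is diagonal along the SOC axis, so miscibility favors stripes already at weak coupling. The model considered here has the opposite bias.

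The closest rigorous results concern bosons without SOC. They include the Gutzwiller energy at large coordination number [13] and the energy of dilute gases on three-dimensional lattices [14] and in the plane [15]. The closest physical idea is due to Kolezhuk [16], who argued by renormalization that a sufficiently dilute two-dimensional mixture of unequal masses is immiscible.

### A. Hamiltonian: SOC and Zeeman fields

On a periodic $L\times L$ lattice, the Hamiltonian of Ref. [6] is

$$
H=\sum_j\Big[\sum_\alpha\Big(\frac U2\hat n_{j\alpha}(\hat n_{j\alpha}-1)-\mu_\alpha\hat n_{j\alpha}\Big)+U_{\uparrow\downarrow}\hat n_{j\uparrow}\hat n_{j\downarrow}\Big]-\sum_{\mathbf k}\hat a^\dagger_{\mathbf k}\,[T(\mathbf k)+h_y\sigma_y]\,\hat a_{\mathbf k},\tag{1}
$$

$$
T(\mathbf k)=2t(\cos k_x+\cos k_y)+2\gamma_y\sigma_x\sin k_y-2\gamma_x\sigma_y\sin k_x .
$$

Here $\hat a$ is a two-component spinor, $\mu_{\uparrow,\downarrow}=\mu\pm h_z$ and $\gamma_x,\gamma_y\ge0$. Rashba SOC has $\gamma_x=\gamma_y$. The equal Rashba-Dresselhaus couplings ERD$_x$ and ERD$_y$ have $\gamma_y=0$ and $\gamma_x=0$, respectively.

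We fix $0<U_{\uparrow\downarrow}/U<1$ and set $t=1$. The letter $C$ denotes constants that do not depend on $L$, $U$ or the small parameters below.

### B. Atomic limit: corners of the MI lobes

Fix integers $N_\uparrow,N_\downarrow\ge0$, and let $\mu^0_\alpha=UN_\alpha+U_{\uparrow\downarrow}N_{-\alpha}$, where $-\alpha$ is the opposite spin. Write $l_\alpha=n_\alpha-N_\alpha$ and $l=l_\uparrow+l_\downarrow$. At $\mu_\alpha=\mu_\alpha^0$, the on-site bracket in Eq. (1) is a constant plus

$$
V=\frac{U-U_{\uparrow\downarrow}}2\sum_\alpha l_\alpha(l_\alpha-1)+\frac{U_{\uparrow\downarrow}}2\,l(l-1).\tag{2}
$$

This vanishes on exactly three states: the MI state $|0\rangle=|N_\uparrow,N_\downarrow\rangle$ and the states $|\alpha\rangle$ with one added $\alpha$ atom. We measure energies from $\langle H\rangle$ in the state $\prod_j|0\rangle_j$.

The Bose factors of the added atoms are $M_\alpha=N_\alpha+1$. With $M=\mathrm{diag}(M_\uparrow,M_\downarrow)$ and $c=\frac12\mathrm{tr}\,M^{-1}$, we have

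$$
M^{-1}=c\,(1-m_*\sigma_z),\qquad m_*=\frac{N_\uparrow-N_\downarrow}{N_\uparrow+N_\downarrow+2}.\tag{3}
$$

We trade the chemical potentials for two parameters $\delta$ and $\nu$:

$$
\mu_{\uparrow,\downarrow}=\mu^0_{\uparrow,\downarrow}-M_{\uparrow,\downarrow}(\lambda\mp\delta)+\nu .
$$

The effective Zeeman field is $\mathbf B=(0,h_y,\delta)$, and $\lambda$ is the largest eigenvalue of $T(\mathbf k)+\mathbf B\cdot\boldsymbol\sigma$ in the Brillouin zone. Maximizing first over $\mathbf k$ at a fixed spin direction $\mathbf s$ gives

$$
\lambda=\max_{|\mathbf s|=1}\Big[2\sqrt{1+\gamma_y^2s_x^2}+2\sqrt{1+\gamma_x^2s_y^2}+\mathbf B\cdot\mathbf s\Big],\tag{4}
$$

with $k_x=-\arctan(\gamma_xs_y)$ and $k_y=\arctan(\gamma_ys_x)$.

Represent the added atoms by canonical bosons $\hat b_{j\alpha}$ with total number $\hat N$. The three-state space consists of the *hard-core* states, which have at most one such boson per site. Their energy is $\langle\hat K\rangle-\nu\langle\hat N\rangle$, where

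$$
\hat K=\sum_{\mathbf k}\hat b_{\mathbf k}^\dagger\mathcal H(\mathbf k)\hat b_{\mathbf k},\qquad
\mathcal H=M^{1/2}[\lambda-\mathbf B\cdot\boldsymbol\sigma-T]M^{1/2}\ge0 .\tag{5}
$$

Thus $\nu=0$ is the MI boundary of the reduced model.

The error of this reduction is uniform in $L$. Let $\Pi_j$ project on the three states at site $j$. Given any state, form a hard-core state by measuring every $\Pi_j$ and resetting the site to $|0\rangle$ when the outcome is 0. Call the two energies per site $E$ and $E'$, and let $\bar V$ be the site average of $\langle V_j\rangle/U$ in the original state.

The operator $H-\sum_jV_j$ is a constant plus bond terms $W$ with $\pm W\le C(1+\hat n_j+\hat n_{j'})$. For $\Pi=\Pi_j\Pi_{j'}$, Eq. (2) gives

$$
(1+\hat n_j+\hat n_{j'})(1-\Pi)\le C(V_j+V_{j'})/U .
$$

By the Cauchy-Schwarz inequality, the bond average of $\langle W\rangle$ in either state is within $C(\bar V^{1/2}+\bar V)$ of that of $\langle\Pi W\Pi\rangle$ in the original state. For large $U$, therefore,

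$$
E\ge E'+U\bar V/2-C/U .
$$

A ground state has $E\le E'$, so it obeys

$$
0\le E'-E\le C/U,\qquad \bar V\le C/U^2 .\tag{6}
$$

The two states have densities within $C\bar V$ of each other. Their reduced density matrices on a window of $n$ sites, averaged over its position, are within trace distance $C(n\bar V)^{1/2}$.

### C. Weak SOC: zero modes

Let $\epsilon=\max(\gamma_x,\gamma_y)$ be small, and set

$$
\gamma_{x,y}=\epsilon\bar\gamma_{x,y},\qquad \mathbf B=\epsilon^2\bar{\mathbf B},\qquad \nu=g\epsilon^2\bar\nu,\qquad g=\frac{2\pi}{\ln(1/\epsilon)} .\tag{7}
$$

The spacing of the added atoms will then be comparable to the SOC length $1/\epsilon$. Equation (4) gives $\lambda=4+\epsilon^2\max\bar\lambda+O(\epsilon^4)$, where

$$
\bar\lambda(\mathbf s)=1-(1-\bar\gamma_y^2)s_x^2-(1-\bar\gamma_x^2)s_y^2-s_z^2+\bar{\mathbf B}\cdot\mathbf s .
$$

Let $\mathcal S$ be the set of maximizers of $\bar\lambda$ on the unit sphere, and let $\mathbf m$ be its centroid.

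The function $\bar\lambda$ is affine along the line or plane spanned by the axes with vanishing quadratic coefficient, and strictly concave across it. Its maximum over the unit ball is therefore attained on the sphere. If $\mathcal S$ contains two points, their midpoint is an interior maximum, and $\mathcal S$ is the intersection of the sphere with a translate of this line or plane. Hence $\mathcal S$ is one point, two points or, for Rashba SOC, a horizontal circle. In all cases $s_z=m_z$ on $\mathcal S$.

For bounded $\boldsymbol\kappa$, Taylor expansion gives $\mathcal H(\epsilon\boldsymbol\kappa)=\epsilon^2M^{1/2}\mathcal H_0(\boldsymbol\kappa)M^{1/2}+O(\epsilon^4)$. If $\chi_{\mathbf s}$ is the unit spinor along $\mathbf s$, then

$$
\chi_{\mathbf s}^\dagger\mathcal H_0(\boldsymbol\kappa)\chi_{\mathbf s}=|\boldsymbol\kappa-\boldsymbol\kappa_{\mathbf s}|^2+\max\bar\lambda-\bar\lambda(\mathbf s),\qquad
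\boldsymbol\kappa_{\mathbf s}=(-\bar\gamma_xs_y,\ \bar\gamma_ys_x).\tag{8}
$$

The zero modes of $\mathcal H_0$ are thus $\chi_{\mathbf s}e^{i\boldsymbol\kappa_{\mathbf s}\cdot\mathbf x}$ with $\mathbf s\in\mathcal S$, and their momenta are distinct.

For larger momenta, let $\omega=4-2\cos k_x-2\cos k_y$. The bracket in Eq. (5) is at least $\omega-2\epsilon\sqrt\omega-C\epsilon^2$. For $\Lambda\ge1$ this implies

$$
\mathcal H\ge(1-C/\Lambda)(\omega+\epsilon^2)M\qquad\text{when }\omega>\Lambda^2\epsilon^2 .\tag{9}
$$

## III. ANALYTICAL RESULTS

### A. SOC induced striped SF phase

The two competing order-parameter fields, each of mean square $r$, are

$$
\text{twisted:}\quad\Delta(\mathbf x)=\sqrt r\,e^{i\theta}\chi_{\mathbf s}e^{i\boldsymbol\kappa_{\mathbf s}\cdot\mathbf x},\tag{10}
$$

$$
\text{striped:}\quad\Delta(\mathbf x)=\sqrt{r/2}\,\sum_\pm e^{i\theta_\pm}\chi_{\mathbf s_\pm}e^{i\boldsymbol\kappa_{\mathbf s_\pm}\cdot\mathbf x}.\tag{11}
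$$

Here $\mathbf s\in\mathcal S$, the $\mathbf s_\pm$ are distinct points of $\mathcal S$ with midpoint $\mathbf m$, and the phases are arbitrary. To any field $\Delta$ we associate the product state

$$
|\Delta\rangle\propto\prod_j\Big(|0\rangle_j+\epsilon\sum_\alpha M_\alpha^{-1/2}\Delta_\alpha(\epsilon j)\,|\alpha\rangle_j\Big),\tag{12}
$$

in which $\langle\hat a_j\rangle\simeq\epsilon\Delta(\epsilon j)$. Finally, define

$$
D=|\mathbf m|^2-m_*m_z,\qquad p=c\,(1-m_*m_z),\qquad \Gamma=1+\frac{\min(D,0)}{2(1-m_*m_z)}>0 .\tag{13}
$$

**Result 1.** *Fix $N_\alpha$, $U_{\uparrow\downarrow}/U$, $\bar\gamma_{x,y}$, $\bar{\mathbf B}$ and $\bar\nu>0$. Let $\epsilon\to0$ with $U\ge\epsilon^{-5}$ and $L\ge\epsilon^{-3}$. Every ground state of Eq. (1) has the following properties, with errors uniform in $U$ and $L$.*

*(i) Its energy and its number of added atoms, per site, are*

$$
E=-g\epsilon^4\Big[\frac{p\bar\nu^2}{4\Gamma}+o(1)\Big],\qquad \rho=\epsilon^2\Big[\frac{p\bar\nu}{2\Gamma}+o(1)\Big].
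$$

*(ii) Let $D\ne0$ and fix any $R>0$. The reduced density matrix of a square window of side $R/\epsilon$, averaged over the position of the window, is within trace distance $o(1)$ of a mixture of states (12) with $r=\bar\nu/(2\Gamma)$. The mixture contains only twisted fields if $D>0$, and only striped fields if $D<0$.*

For the three couplings of Ref. [6], $\mathcal S$ has more than one point exactly when $|\bar{\mathbf B}|<2$ and either $h_y=0$ or the SOC is ERD$_y$. In that case $\mathbf m=\bar{\mathbf B}/2$. Restoring $t$ and writing $\gamma=\max(\gamma_x,\gamma_y)$, stripes then occur when

$$
h_y^2+\delta^2<2m_*\frac{\gamma^2}{t}\,\delta .\tag{14}
$$

This range is nonempty whenever $N_\uparrow\ne N_\downarrow$. If $\mathcal S$ is a single point, then $D>0$. For $h_y=0$ the stripes have full contrast in each component:

$$
|\Delta_\uparrow|^2=r(1+m_z)\cos^2(\boldsymbol\kappa_{\mathbf s}\cdot\mathbf x+\theta),\qquad
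|\Delta_\downarrow|^2=r(1-m_z)\sin^2(\boldsymbol\kappa_{\mathbf s}\cdot\mathbf x+\theta).\tag{15}
$$

For example, the $(1,0)$ lobe has $m_*=1/3$. At $U_{\uparrow\downarrow}=0.3U$, the value used in Ref. [6], its corner lies at $\mu=0.65U$ and $h_z=0.35U$. This is well away from the fields $h_z\le0.1U$ discussed there.

We will show that the interaction energy per site is $g\epsilon^4|\Delta|^2\,\Delta^\dagger M^{-1}\Delta$. In the stripe (15), the two factors oscillate with amplitudes proportional to $m_z$ and $m_z-m_*$. Stripes win when these oscillations are out of phase. We first minimize this quartic energy, and then derive it from the Hamiltonian.

### B. Quartic energy: twist versus stripes

Let $\Delta$ be a smooth random field on the plane that is stationary, i.e., has a translation-invariant distribution. Suppose that it is built from zero modes and has a finite fourth moment. Write $\mathbb E$ for the expectation and $r=\mathbb E|\Delta|^2$. Since $s_z=m_z$ on $\mathcal S$, we have $\mathbb E\,\Delta^\dagger M^{-1}\Delta=pr$. We claim that

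$$
\mathbb E\big[|\Delta|^2\,\Delta^\dagger M^{-1}\Delta\big]\ge p\,\Gamma r^2 .\tag{16}
$$

Equality holds for the fields (10) if $D\ge0$ and for the fields (11) if $D\le0$. For $D\neq0$ and $r>0$, it holds only if $\Delta$ almost surely has that form.

If $\mathcal S$ is one point, this is Jensen's inequality. If it is two points, let $c_\pm$ be the mode amplitudes and $P_\pm=\chi_{\mathbf s_\pm}\chi_{\mathbf s_\pm}^\dagger$. The Hermitian part of $P_+P_-$ is $(|\mathbf m|^2+\mathbf m\cdot\boldsymbol\sigma)/2$, so $\mathrm{Re}\,\mathrm{tr}(M^{-1}P_+P_-)=cD$. The spatial mean of the quartic term is then

$$
p\,(|c_+|^2+|c_-|^2)^2+2cD\,|c_+c_-|^2 .
$$

Minimizing at fixed $|c_+|^2+|c_-|^2$ and using Jensen's inequality proves the claim.

On the Rashba circle we must exclude arbitrary superpositions, including vortex and Skyrmion crystals. Rescale lengths so that $|\boldsymbol\kappa_{\mathbf s}|=1$, and write $\Delta_{\uparrow,\downarrow}=\sqrt{(1\pm m_z)/2}\,f_{\uparrow,\downarrow}$. The zero-mode condition becomes

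$$
f_\downarrow=-(\partial_x+i\partial_y)f_\uparrow,\qquad f_\uparrow=(\partial_x-i\partial_y)f_\downarrow .\tag{17}
$$

Thus $\nabla^2f_\alpha=-f_\alpha$, and $n_\alpha=|f_\alpha|^2$ has mean $r$. By interior elliptic estimates, all derivatives of $f_\alpha$ have finite fourth moments. For any positive weights $p_\alpha,p'_\alpha$, we prove that

$$
\mathbb E\Big[\sum_\alpha p_\alpha n_\alpha\sum_\beta p'_\beta n_\beta\Big]\ge r^2\Big[(p_\uparrow+p_\downarrow)(p'_\uparrow+p'_\downarrow)+\tfrac12\min\{0,(p_\uparrow-p_\downarrow)(p'_\uparrow-p'_\downarrow)\}\Big].\tag{18}
$$

Equation (16) is the case $p_{\uparrow,\downarrow}=c(1\mp m_*)(1\pm m_z)/2$ and $p'_{\uparrow,\downarrow}=(1\pm m_z)/2$.

Let $X_\alpha=\mathbb En_\alpha^2\ge r^2$ and $Y=\mathbb En_\uparrow n_\downarrow$. By Eq. (17),

$$
4n_\uparrow n_\downarrow=|(\partial_x\pm i\partial_y)f_{\uparrow,\downarrow}^2|^2 .
$$

For any stationary field, $\partial_x\pm i\partial_y$ and $\nabla$ give the same mean square. Hence $Y=\mathbb E\,n_\alpha|\nabla f_\alpha|^2$ for both $\alpha$. Multiplying the identity $\nabla^2n_\alpha=2|\nabla f_\alpha|^2-2n_\alpha$ by $n_\alpha$ and averaging gives

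$$
\mathbb E|\nabla n_\alpha|^2=2(X_\alpha-Y).
$$

We bound the left side in two ways. First, $|\nabla n_\alpha|^2\le4n_\alpha|\nabla f_\alpha|^2$ pointwise. Second, $n_\alpha$ contains only momenta of length at most 2, so $\mathbb E|\nabla n_\alpha|^2\le4(X_\alpha-r^2)$. These bounds give

$$
X_\alpha\le3Y,\qquad X_\alpha+Y\ge2r^2,\qquad\text{and hence}\quad Y\ge r^2/2 .\tag{19}
$$

The left side of Eq. (18) is $AX+A'Y$, where $A=\sum_\alpha p_\alpha p'_\alpha$, $A'=p_\uparrow p'_\downarrow+p_\downarrow p'_\uparrow$, and $X$ is a weighted mean of the $X_\alpha$. Equation (18) follows from

$$
AX+A'Y=\begin{cases}(A-A')X+A'(X+Y)\ge(A+A')r^2,&A\ge A',\\[2pt] A(X+Y)+(A'-A)Y\ge\frac12(3A+A')r^2,&A<A'.\end{cases}
$$

A plane wave has $X=Y=r^2$ and a stripe has $X=3Y=3r^2/2$, so both bounds are attained.

Suppose that equality holds with $A>A'$. Then $n_\uparrow=r$, so $f_\uparrow=\sqrt r\,e^{i\vartheta}$. The equation $\nabla^2f_\uparrow=-f_\uparrow$ gives $|\nabla\vartheta|=1$ and $\nabla^2\vartheta=0$. It follows that $0=\nabla^2|\nabla\vartheta|^2=2|\nabla\nabla\vartheta|^2$, so $\vartheta$ is affine. This is Eq. (10).

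Suppose instead that equality holds with $A<A'$. Then all the inequalities (19) are saturated. The first forces $\mathrm{Im}(f_\uparrow^*\nabla f_\uparrow)=0$, so the analytic function $f_\uparrow$ is real up to a constant phase. The second forces $\nabla^2n_\uparrow=-4(n_\uparrow-r)$, that is, $|\nabla f_\uparrow|^2+|f_\uparrow|^2=2r$. Writing $f_\uparrow=\sqrt{2r}\cos\vartheta$ on a small disc where $|f_\uparrow|^2<2r$, we again find $|\nabla\vartheta|=1$ and $\nabla^2\vartheta=0$. Analytic continuation gives Eq. (11).

### C. Ground-state energy: upper bound

Take an optimal field $\Delta$ with $r=\bar\nu/(2\Gamma)$, round its momenta to allowed values, and put $\phi_j=\epsilon M^{-1/2}\Delta(\epsilon j)$. Since $L\ge\epsilon^{-3}$, the rounding changes $\boldsymbol\kappa$ by $O(\epsilon^2)$, and $(\mathcal H\phi)_j=O(\epsilon^5)$.

We use a Jastrow state [17] with the usual logarithmic profile [15]. Let $R_0=g/\epsilon$ and $f(j)=\min\{1,\ln(1+|j|)/\ln R_0\}$. Then $f(0)=0$, and the sum of $(\nabla f)^2$ over all bonds is $g[1+o(1)]$.

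Define the amplitude $\Psi(\mathcal C)$ of a configuration $\mathcal C$, up to normalization, as a product of one factor $\phi_{j\alpha}$ per boson and one factor $f$ per pair. This state is hard-core, and

$$
(\hat b_{j\alpha}\Psi)(\mathcal C)=\phi_{j\alpha}F_j\Psi(\mathcal C),\qquad F_j=\prod_{y\in\mathcal C}f(j-y).
$$

Since $0\le F_j\le1$, a site $y$ is occupied with probability at most $|\phi_y|^2$, and two sites $y\neq y'$ with probability at most $|\phi_y|^2|\phi_{y'}|^2$. In particular, the occupation of site $j$ is $|\phi_j|^2[1-O(\epsilon^2R_0^2)]$.

The kinetic energy is the average over $\mathcal C$ of

$$
\langle F\phi,\mathcal HF\phi\rangle=\mathrm{Re}\langle F^2\phi,\mathcal H\phi\rangle-\sum_{\langle j,j'\rangle}(F_j-F_{j'})^2\,\mathrm{Re}\,\phi_j^\dagger\mathcal H_{jj'}\phi_{j'} .
$$

The first term is $O(\epsilon^6L^2)$. In the second, $-\mathrm{Re}\,\phi_j^\dagger\mathcal H_{jj'}\phi_{j'}=\phi_j^\dagger M\phi_j+O(\epsilon^3)$.

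We have $|F_j-F_{j'}|\le\sum_{y\in\mathcal C}|\nabla f(j-y)|$, with the difference taken along the bond. The average of $(F_j-F_{j'})^2$ is therefore at most

$$
\sum_y|\phi_y|^2|\nabla f(j-y)|^2+\Big(\sum_y|\phi_y|^2|\nabla f(j-y)|\Big)^2 .
$$

Summed over the two bond directions, the first part is $g|\phi_j|^2+o(g\epsilon^2)$, because $\epsilon R_0\to0$. The second is $O(\epsilon^4R_0^2g)=o(g\epsilon^2)$ by the Cauchy-Schwarz inequality. Hence

$$
E\le g\epsilon^4\big[p\Gamma r^2-\bar\nu pr+o(1)\big]=-g\epsilon^4\Big[\frac{p\bar\nu^2}{4\Gamma}+o(1)\Big].\tag{20}
$$

### D. Ground-state energy: lower bound and local state

Consider any sequence of hard-core states, pure or mixed, for which

$$
\frac{\langle\hat N\rangle}{\epsilon^2L^2}\to\bar\rho<\infty,\qquad\frac{\langle\hat K\rangle}{g\epsilon^4L^2}\to\tau<\infty .
$$

We show that, along a subsequence, there is a stationary random field $\Delta$ built from zero modes such that

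$$
\mathbb E\,\Delta^\dagger M^{-1}\Delta=\bar\rho,\qquad\mathbb E\big[|\Delta|^2\,\Delta^\dagger M^{-1}\Delta\big]\le\tau,\tag{21}
$$

and such that the averaged window states approach $\mathbb E|\Delta\rangle\langle\Delta|$ in trace norm.

We trade kinetic energy for an effective interaction, following Dyson [18], and we use only high momenta for this, as in Refs. [19,20]. We extract a classical field by measuring a small part of the system, an idea from quantum de Finetti theorems [21].

**(i) Extracting a classical field.** Let $P$ project on the momenta for which $\mathbf k/\epsilon$ is within a distance $\ell$ of some $\boldsymbol\kappa_{\mathbf s}$ with $\mathbf s\in\mathcal S$. For fixed $\ell<1$ and small $\epsilon$, we have $\mathrm{tr}P\le C\ell\epsilon^2L^2$. By Eqs. (8) and (9), $\mathcal H/\epsilon^2$ has a positive lower bound on the remaining modes. Their mean occupation $N_\perp$ is thus $O(g\epsilon^2L^2)$ at fixed $\ell$. We may therefore let $\ell\to0$, and choose a number $\eta\to0$, so slowly that

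$$
N_\perp+\mathrm{tr}P/\eta=o(\epsilon^2L^2).
$$

Adjoin two copies $\hat u,\hat v$ of the boson modes, both in the vacuum, and define

$$
\hat b'=\sqrt{1-\eta}\,\hat b-\sqrt\eta\,\hat u,\qquad
\phi=\sqrt{\frac{1-\eta}{\eta}}\;P\big(\sqrt\eta\,\hat b+\sqrt{1-\eta}\,\hat u+\hat v^\dagger\big).
$$

This describes a weak beam splitter followed by heterodyne detection. The components of $\phi$ and their adjoints commute with each other and with the bosons $\hat b'$. Measuring them gives a random classical field $\phi_j$ and a conditional state $\Psi$ of the $\hat b'$ bosons. By decomposing this state further, we may take it to be pure. It is hard-core, since a beam splitter only removes particles.

Let $d_j=\sum_\alpha\|(\hat b'_{j\alpha}-\phi_{j\alpha})\Psi\|^2$. Using that $\hat u$ and $\hat v$ are in the vacuum, we find

$$
\begin{aligned}
\mathbb E\sum_j|\phi_j|^2&=(1-\eta)\big(\langle\hat N\rangle-N_\perp+\mathrm{tr}P/\eta\big)=[\bar\rho+o(1)]\,\epsilon^2L^2,\\
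\mathbb E\sum_jd_j&=(1-\eta)\big(N_\perp+\mathrm{tr}P/\eta\big)=o(\epsilon^2L^2).
\end{aligned}\tag{22}
$$

The beam splitter multiplies the means of $\hat K$ and $\hat N$ by $1-\eta$. It changes the state of a window that holds $\bar n$ bosons on average by $O(\sqrt{\eta\bar n})$ in trace norm. We now drop the prime on $\hat b$.

**(ii) Using the hard core.** Consider the convolution operators

$$
G=(\omega+\epsilon^2)^{-1},\qquad G_2=G-(\omega+2\epsilon^2)^{-1}=\epsilon^2G\,(\omega+2\epsilon^2)^{-1}.
$$

Resolvents of the lattice Laplacian have nonnegative kernels, so $0\le G_2(j)\le G(j)$. Their Fourier sums give $G(0)=1/g+O(1)$ and $G_2(0)\le C$. Also $\epsilon^2\sum_jG(j)=1$.

Put $\rho_j=|\phi_j|^2/\epsilon^2$ and $\tilde\rho=\epsilon^2G\rho$. For a fixed cutoff $J\ge1$, define

$$
q_j=\min\{1,\ J/(\rho_j+\tilde\rho_j)\}.
$$

Let $\Lambda\to\infty$ so slowly that $g\Lambda\to0$ and $\Lambda^5\,\mathbb E\sum_jd_j=o(\epsilon^2L^2)$. For a configuration $\mathcal C$ with site occupations $n_j\in\{0,1\}$, set

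$$
S_j=\sum_{y\ne j}G(j-y)\,q_yn_y,\qquad w_j=q_jn_j\,\mathbf 1[S_j\le\Lambda].
$$

Let $G_*$ be either $G$ or $G_2$. On the support of $w$, the matrix $w^{1/2}G_*w^{1/2}$ is similar to $G_*w$. The latter has nonnegative entries and row sums at most $G_*(0)+\Lambda$, which bounds its eigenvalues. Thus every function $\xi$ satisfies

$$
\sum_jw_j|\xi_j|^2\le[G_*(0)+\Lambda]\,\langle\xi,G_*^{-1}\xi\rangle .\tag{23}
$$

Take $\xi_{j\alpha}=[(\hat b_{j\alpha}-\phi_{j\alpha})\Psi](\mathcal C)$. If $j$ is occupied in $\mathcal C$, the hard core gives $(\hat b_{j\alpha}\Psi)(\mathcal C)=0$. So $\xi_{j\alpha}=-\phi_{j\alpha}\Psi(\mathcal C)$ wherever $w_j>0$.

Split $\xi$ into a high-momentum part, with $\omega>\Lambda^2\epsilon^2$, and a low-momentum part. The field $\phi$ does not contribute to the high part, which we estimate by Eq. (23) with $G$ and then by Eq. (9). For the low part we use $G_2$, whose inverse is at most $C\Lambda^4\epsilon^2$ there. Sum over $\mathcal C$, sum over $\alpha$ with weights $M_\alpha$, and average over the measurement. The triangle inequality gives

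$$
\begin{aligned}
\Big[\mathbb E\sum_j\langle w_j\rangle\,\phi_j^\dagger M\phi_j\Big]^{1/2}
&\le\Big[\frac{1+o(1)}g\,\mathbb E\langle\hat K\rangle\Big]^{1/2}+\Big[C\Lambda^5\epsilon^2\,\mathbb E\sum_jd_j\Big]^{1/2}\\
&=[\sqrt\tau+o(1)]\,\epsilon^2L .
\end{aligned}\tag{24}
$$

We next bound $\langle w_j\rangle$ from below. The projector $Q=\mathbf 1[S_j\le\Lambda]$ commutes with $\hat b_j$, and $\|Q\hat b_j\Psi\|\ge|\phi_j|\,\|Q\Psi\|-\sqrt{d_j}$. Together with Markov's inequality, this yields

$$
\langle w_j\rangle\ge q_j\big[\,|\phi_j|^2-|\phi_j|^2\langle S_j\rangle/\Lambda-2|\phi_j|\sqrt{d_j}\,\big].
$$

The cutoff ensures that

$$
q_j\,\phi_j^\dagger M\phi_j\le CJ\epsilon^2,\qquad\sum_j|\phi_j|^2S_j\le\sum_y\tilde\rho_yq_yn_y\le J\hat N .
$$

By Eq. (22) and the Cauchy-Schwarz inequality, the two negative terms contribute only $o(\epsilon^4L^2)$ to the sum in Eq. (24). Let $\bar{\mathbb E}$ include an average over the site $j$. For every fixed $J$, we obtain

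$$
\limsup\ \bar{\mathbb E}\big[q_j\,\rho_j\,\phi_j^\dagger M\phi_j/\epsilon^2\big]\le\tau .\tag{25}
$$

**(iii) Taking the limit.** We first exclude a concentration of particles in rare dense regions. Since $M\ge1$, Eq. (25) gives $\limsup\bar{\mathbb E}[q_j\rho_j^2]\le\tau$. Since $\bar{\mathbb E}\tilde\rho_j=\bar{\mathbb E}\rho_j$, the sites with $\tilde\rho_j>\sqrt J\rho_j$ contribute at most $C/\sqrt J$ to $\bar{\mathbb E}\rho_j$. At any other site with $\rho_j>J$, we have $q_j\rho_j\ge J/(1+\sqrt J)$. Hence

$$
\limsup\ \bar{\mathbb E}\big[\rho_j\mathbf 1(\rho_j>J)\big]\le C/\sqrt J .\tag{26}
$$

Choose a site $j$ uniformly at random, and define $\Delta^\epsilon(\mathbf x)=\epsilon^{-1}M^{1/2}\phi_{j+\mathbf x/\epsilon}$ by Fourier interpolation. These fields have bounded momenta, so all their derivatives have bounded second moments. By Sobolev embedding and Prokhorov's theorem, a subsequence converges in distribution, locally with all derivatives, to a smooth stationary field $\Delta$.

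By Eq. (26), the covariances converge, and so do the spectral measures. This gives the first part of Eq. (21). For the second part, truncate the quartic expression at a height $A$. The probability that $q_j<1$ is at most $C/J$, so Eq. (25) bounds the limiting truncated expectation by $\tau+CA/J$. Now let $J\to\infty$ and then $A\to\infty$.

Since $\mathcal H\le C\epsilon^2$ on the range of $P$, we also have

$$
\mathbb E\langle\phi,\mathcal H\phi\rangle\le2\,\mathbb E\langle\hat K\rangle+C\epsilon^2\,\mathbb E\sum_jd_j=o(\epsilon^4L^2).
$$

The nonnegative matrix $\mathcal H_0$ therefore has zero mean in the spectral measure of $\Delta$. This says that $\Delta$ is built from zero modes.

**(iv) Identifying the local state.** The sum of $d_j$ over a window is the mean number of excitations above the coherent state with amplitudes $\phi_j$. The trace distance to that coherent state is thus at most $2(\sum d_j)^{1/2}$. For a window of side $R/\epsilon$, this tends to zero on average by Eq. (22).

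By Skorokhod's theorem we may take $\Delta^\epsilon\to\Delta$ almost surely. The coherent states defined by these two fields then have overlap tending to 1 in the window. The second of them differs from the state (12) only through multiply occupied sites, whose total weight is $O(\epsilon^2)$ for each realization. This completes the claim made with Eq. (21).

We now prove Result 1. Apply the reduction of Sec. II B to a ground state. Since $U\ge\epsilon^{-5}$, Eq. (6) makes the changes in energy, density and window states negligible. By Eq. (20), the resulting hard-core state has $\langle\hat K\rangle\le\nu\langle\hat N\rangle$.

Its scaled density stays bounded. Otherwise a beam splitter could reduce it to any chosen $\bar\rho>\bar\nu$ without changing $\langle\hat K\rangle/\langle\hat N\rangle$. Equation (21) and $M\geq 1$ would then give $\bar\rho^2\le\tau\le\bar\nu\bar\rho$, a contradiction.

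Along any subsequence on which $\bar\rho$ and $\tau$ exist, Eqs. (21) and (16) therefore give

$$
\lim\frac E{g\epsilon^4}=\tau-\bar\nu\bar\rho\ \ge\ p\,(\Gamma r^2-\bar\nu r)\ \ge\ -\frac{p\bar\nu^2}{4\Gamma}.
$$

Equation (20) forces equality throughout. Thus $r=\bar\nu/(2\Gamma)$, $\bar\rho=pr$, and $\Delta$ saturates Eq. (16). The equality cases of Sec. III B and step (iv) complete the proof.

### E. Gutzwiller ansatz: arbitrary SOC strength

Within the approximation used in Ref. [6], the SOC need not be weak. Set $h_y=0$, and take Rashba ($d=2$) or ERD ($d=1$) SOC of any fixed strength $\gamma>0$.

For $|\delta|<2\gamma^2$, concavity shows that the maximizers in Eq. (4) have a common value $s_z=m\in(-1,1)$, with $s_x^2=s_y^2$ in the Rashba case. The zero modes of $\mathcal H$ have momenta $(\pm k_0,\pm k_0)$ for Rashba SOC, and $\pm k_0$ along the coupled axis for ERD SOC. Here

$$
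\delta=\frac{2\gamma^2m}{\sqrt{1+\gamma^2(1-m^2)/d}},\qquad k_0=\arctan\Big(\gamma\sqrt{\frac{1-m^2}d}\Big).
$$

Define twisted and striped fields by Eqs. (10) and (11), using these modes, $\mathbf m=(0,0,m)$ and $\mathbf x=j$.

**Result 2.** *Fix $\gamma$ and $\delta$ as above, with $D=m(m-m_*)\ne0$. Let $\nu\to0^+$ with $U\ge\nu^{-3}$ and $L\ge\nu^{-2}$, and minimize $\langle H\rangle$ over all site-dependent Gutzwiller states. In all but a vanishing fraction of the windows of any fixed size, $\langle\hat a_j\rangle/\sqrt\nu$ is within $o(1)$ of a twisted field if $D>0$, and of a striped field if $D<0$. These fields have a fixed mean square $r>0$.*

To prove this, replace each local state by its normalized projection under $\Pi_j$, or by $|0\rangle$ if that projection vanishes. This changes $\langle\hat a_j\rangle$ by at most $C(\langle V_j\rangle/U)^{1/2}$, and the averaged bond terms by $C(\bar V^{1/2}+\bar V)$. Equation (6) follows as before, so we may work with local states

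$$
\sqrt{1-|\zeta_j|^2}\,|0\rangle+\sum_\alpha\zeta_{j\alpha}|\alpha\rangle .
$$

With $\phi_j=\zeta_j\sqrt{1-|\zeta_j|^2}$, their total energy is exactly

$$
\langle\phi,\mathcal H\phi\rangle+\sum_j|\zeta_j|^2\big[\zeta_j^\dagger M(\lambda-\delta\sigma_z)\zeta_j-\nu\big].\tag{27}
$$

For the projected minimizer this is at most $o(\nu^2L^2)$. Since $\lambda>|\delta|$, both $\sum_j|\zeta_j|^4$ and $\langle\phi,\mathcal H\phi\rangle$ are $O(\nu^2L^2)$.

Seen from a random site, $M^{1/2}\zeta/\sqrt\nu$ and $M^{1/2}\phi/\sqrt\nu$ therefore converge along a subsequence to the same stationary field $\Delta$. The fourth-moment bound makes the second moments converge. The limit has zero kinetic energy, so it is a random combination of the zero modes. By Fatou's lemma, the limit of the energy divided by $\nu^2L^2$ is at least

$$
\mathbb E\Big[\Delta^\dagger M^{-1}\Delta\,\big(\Delta^\dagger(\lambda-\delta\sigma_z)\Delta-1\big)\Big].
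$$

Conversely, every twisted or striped field gives a trial state with this limiting energy, once its momenta are rounded.

Because $0<k_0<\pi/2$, the quartic term has no umklapp contributions, and its lattice and continuum averages agree. The zero modes lie on a circle and obey Eq. (17) after rescaling. Equation (18) thus applies to each realization, translated at random, with

$$
p_{\uparrow,\downarrow}=\tfrac c2(1\mp m_*)(1\pm m),\qquad p'_{\uparrow,\downarrow}=\tfrac12(\lambda\mp\delta)(1\pm m).
$$

Let $T_0=2(\cos k_x+\cos k_y)>0$, evaluated at a zero mode. The eigenvalue equation for that mode gives $\delta=(\lambda-T_0)m$, and so

$$
(p_\uparrow-p_\downarrow)(p'_\uparrow-p'_\downarrow)=c\,(m-m_*)(\lambda m-\delta)=c\,T_0D .
$$

The lower bound from Eq. (18) is a quadratic function of $r$ with a unique positive minimizer, and the trial states attain it. The equality cases of Sec. III B now give Result 2.

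## IV. SUMMARY AND OUTLOOK

We have determined the ground state of the spin-orbit coupled Bose-Hubbard model next to a corner of each MI lobe. It is locally twisted when $|\mathbf m|^2>m_*m_z$ and striped when $|\mathbf m|^2<m_*m_z$, where $m_*=(N_\uparrow-N_\downarrow)/(N_\uparrow+N_\downarrow+2)$. Vortex and Skyrmion crystals are excluded in both cases. This derives the twisted SF of Refs. [6,7] from the many-body Hamiltonian in this regime. It also shows that uniform magnitudes are not a general property of the model for any $0<U_{\uparrow\downarrow}<U$, even within the Gutzwiller ansatz.

Both results are asymptotic. They require very small $t/U$ and doping, and we have not estimated the size of the striped region at experimental couplings. Result 1 gives order over any fixed number of SOC wavelengths, uniformly in the system size, but it does not establish long-range order. It also leaves open the borderline $D=0$ and the direction selected on the Rashba circle.

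A natural next step is the exact problem at finite $\gamma/t$, for which Result 2 suggests the same criterion. It would also be interesting to follow the stripes to higher doping, where they may compete with phase separation.
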